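\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}

\begin{document}

\title{Hydrodynamic interactions and the divergence of the pair correlation of inertial particles at contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a dilute suspension of identical heavy spheres in a random incompressible flow. The complete two-sphere Stokes interaction is retained, including lubrication and rotation. A simplified model has predicted that this interaction makes the pair-correlation function saturate near contact. We prove that in the white-noise (Kraichnan) flow the function diverges at every Stokes number $St$. The probability that the gap is smaller than $\varepsilon$ radii is $\varepsilon^{\kappa+o(1)}$, and the mean time to reach this gap is $\varepsilon^{-\kappa+o(1)}$, where $\kappa+6.22\,St\,\kappa^3=0.325$. To leading order in small $St$ we also obtain the pair correlation at all separations, for any ratio of the correlation time of the flow to the Stokes time. This formula contains the Batchelor--Green distribution as a limit and shows that inertia replaces its $r^{-6}$ tail by a positive $1/r$ tail.
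\end{abstract}
\maketitle

Heavy particles suspended in turbulence do not stay uniformly distributed. They are expelled from vortices \cite{Maxey}, and if their interactions are ignored, the pair-correlation function $g(r)$ grows as a negative power of the distance $r$ below the Kolmogorov scale $\eta$ \cite{BFF,FFS,Chun}. The main use of $g$ is in collision rates, such as those of cloud droplets. There it is needed at distances comparable with the radius $a$, where each particle moves in the flow disturbed by the other. Fouxon \cite{Fouxon} proposed equations for this range at small Stokes number $St$, in which lubrication impedes the inertial part of the approach velocity. He concluded that $g$ saturates near contact and extrapolated this to $St\sim1$. In those equations the ambient strain still brings the particles together unimpeded. For rigid spheres it does not, and Batchelor and Green \cite{BG1,BG2} showed that without inertia $g$ diverges as the gap to the power $-0.781$, up to a logarithmic factor. Their inertialess equations underlie the theory of pair diffusion in random flows \cite{Brunk} and recent calculations of collision rates \cite{Dhanasekaran,Patra}. With inertia, the available theory \cite{Yavuz,Bragg} is an expansion to order $St^2$ that uses the far-field form of the interactions and a diffusion closure. Lubrication has been included in simulations \cite{Ababaei}. A divergence at contact was found for elastically colliding particles in Ref.~\cite{BMR}, where the effect of lubrication was left open. We know of no calculation of the near-contact law that retains both inertia and lubrication.

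In this Letter we find this law for the Kraichnan flow, with no expansion in $St$ and no closure. Let $\xi$ be the gap in units of $a$, and let $t_\varepsilon$ be the first time at which $\xi=\varepsilon$, starting from any fixed state. We prove that the spheres never touch, that a steady state exists, and that in every steady state
\begin{equation}
\Pr(\xi<\varepsilon)=\varepsilon^{\kappa+o(1)},\qquad
\langle t_\varepsilon\rangle=\varepsilon^{-\kappa+o(1)}
\label{main}
\end{equation}
as $\varepsilon\to0$ at any fixed $St>0$. The exponent is the positive root of
\begin{equation}
\kappa+\frac{2f_0^2}{3\gamma}\,St\,\kappa^3=\kappa_0,\qquad
\kappa_0\equiv\frac{\gamma(5+3\beta_0^2)}{2f_0^2},
\label{cubic}
\end{equation}
where $f_0=4.077$, $\beta_0=0.594$ and $\gamma=1.781$ are hydrodynamic constants of two touching spheres. The average of $g$ over the layer $\xi<\varepsilon$ is therefore $\varepsilon^{\kappa-1+o(1)}$. Since $\kappa<\kappa_0=0.325$, it never saturates. We then derive $g$ at all separations for small $St$, allowing a finite correlation time.

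We measure lengths in $a$ and times in the Stokes time $\tau$. The separation is $\bm r=r\bm n$, so that $\xi=r-2$. The relative velocity is $\bm w=\dot{\bm r}$, and $\bm\omega$ is the mean of the two spins. For identical spheres, inversion about the midpoint decouples $V=(\bm w,\bm\omega)$ from the center-of-mass velocity and the difference of the spins. In quasi-steady Stokes flow,
\begin{equation}
\mathsf M\dot V=-\mathsf R(\bm r)V+F(\bm r,t).
\label{model}
\end{equation}
Here $\mathsf M$ is the matrix of the kinetic energy $K=(|\bm w|^2+j|\bm\omega|^2)/2$, with $j=8/5$ for solid spheres. The symmetric matrix $\mathsf R$ is the resistance, and $F$ contains the forces and torques that the flow exerts on immobile spheres.

For $r\le r_0$, where $r_0\sim\eta/a$, the ambient flow is linear. Its gradient $s$ is Gaussian with zero mean and \cite{FGV}
\begin{equation}
\langle s_{ik}(t)s_{lm}(0)\rangle=2D\,(4\delta_{il}\delta_{km}-\delta_{ik}\delta_{lm}-\delta_{im}\delta_{kl})\,\delta(t).
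\label{kraichnan}
\end{equation}
The Lyapunov exponent of tracers is $\lambda=6D$, and we define $St=\lambda\tau=6D$. A steady state requires a large-scale cutoff, so we put $\bm r$ in a periodic box. For $r\ge r_0$ we allow any smooth continuation in which $\mathsf R$ is positive definite and $F\,dt=\sigma(\bm r)\,dW$ is a white noise that acts on $\bm w$ with full rank. The exponent will not depend on this choice. The noise amplitude depends only on position, so the It\^o and Stratonovich readings of Eq.~(\ref{model}) coincide.

Let $E$ be the rate of strain and $\bm\varpi$ half the vorticity, and put $E_n=\bm n\cdot E\bm n$ and $\bm e=\bm n\times E\bm n$. By Eq.~(\ref{kraichnan}), $E_n$, $\bm e$ and $\bm\varpi$ are independent white noises with intensities $4D$, $3D$ and $5D$ per component. We decompose the motion as
\[
u=\bm w\cdot\bm n,\qquad \bm\Omega=\bm n\times\bm w/r,\qquad \bm z=\bm\Omega-\bm\omega_\perp ,
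\]
where $\perp$ and $\parallel$ refer to $\bm n$. Thus $\bm\Omega$ is the orbital angular velocity and $\bm z$ measures the sliding of the surfaces. By axial symmetry the dissipation $\mathcal D=V\cdot\mathsf RV$ has the form
\begin{equation}
\mathcal D=\frac{u^2}{G}+\zeta|\bm\omega_\perp|^2+2\zeta_1\bm\omega_\perp\!\cdot\bm z+\Lambda|\bm z|^2+\zeta_\parallel\omega_\parallel^2 ,
\label{diss}
\end{equation}
with coefficients that depend on $r$. In terms of the angular momentum $\bm J=r^2\bm\Omega+j\bm\omega$, Eq.~(\ref{model}) reads
\begin{align}
&\dot u=r|\bm\Omega|^2-u/G+fE_n,\label{rad}\\
&\dot{\bm J}=-\zeta(\bm\omega_\perp-\bm\varpi_\perp-\beta\bm e)-\zeta_1\bm z-\zeta_\parallel(\omega_\parallel-\varpi_\parallel)\bm n,\label{ang}\\
&d(r^2\bm\Omega)/dt=-\Lambda\bm z-\zeta_1\bm\omega_\perp+\bm F_z .\label{orb}
\end{align}
Here $G$ is the radial relative mobility and $f=r(1-A)/G$, where $A$ and $B$ denote the Batchelor--Green functions. The torque $\bm F_z$ is a linear combination of $\bm\varpi_\perp$ and $\bm e$.

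We use the following known properties of two equal spheres \cite{BG1,NA,JO,KK}. All coefficients are smooth for $r>2$, and $f>0$. The force $F$ is a bounded linear function of $s$, because immobile spheres produce no lubrication singularity. As $\xi\to0$,
\begin{equation}
\begin{gathered}
G^{-1}=(2\xi)^{-1}+O(\ln\xi),\qquad \Lambda\to\infty,\\
f\to f_0,\qquad \beta\to\beta_0,\qquad \zeta\to\zeta_0=9.973,
\end{gathered}
\label{near}
\end{equation}
while $\zeta_1$ and $\zeta_\parallel>0$ have finite limits. The value of $\zeta_0$ corresponds to the friction $29.92\,\pi\mu a^3$ of a tumbling doublet in a fluid of viscosity $\mu$. We write $I=r^2+j$ for the moment of inertia, $I_0=28/5$ for its contact value, and $\gamma=\zeta_0/I_0$. Below, $c$ and $C$ are positive constants that may depend on $St$ and on the outer flow, and $o(1)$ refers to $\xi\to0$. Two spheres dissipate at least as much as either would alone \cite{KK}, so $\mathcal D\ge cK$ everywhere. Equation (\ref{diss}) also gives $\mathcal D\ge\Lambda|\bm z|^2-CK$. Hence near contact
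\begin{equation}
\mathcal D\ge c\,(K+\Lambda|\bm z|^2).
\label{coercive}
\end{equation}

Two combinations of the variables are unaffected by the singular resistances. The first is
\[
Y=2\int^r\!\frac{dr'}{G(r')}+2u=\ln\xi+2u+o(1).
\]
Its conservation in a free head-on approach is the classical relation between the speed and the logarithm of the gap \cite{DSH}. Equation (\ref{rad}) gives exactly
\begin{equation}
dY=2r|\bm\Omega|^2dt+4f\sqrt D\,dW_0 .
\label{Y}
\end{equation}
The second is $\bm X=\bm J_\perp/I_0$. We have
\[
\bm J_\perp=I\bm\Omega-j\bm z=I\bm\omega_\perp+r^2\bm z,
\]
and $\dot{\bm n}=\bm\Omega\times\bm n$. The transverse part of $d\bm J_\perp/dt$ is therefore the transverse torque in Eq.~(\ref{ang}) minus $(J_\parallel/I)(\bm J_\perp+j\bm z)\times\bm n$. The term with $\bm J_\perp\times\bm n$ is a precession about $\bm n$. We remove it by using a frame in the transverse plane that is carried with $\bm n$ and precesses at the same rate. In this frame, with $Q=(5+3\beta_0^2)D$,
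\begin{align}
d\bm X={}&-[\gamma+o(1)]\bm X\,dt+[\gamma\sqrt Q+o(1)]\,d\bm W_\perp\nonumber\\
&+O\big(|\bm z|(1+|\omega_\parallel|)\big)\,dt .
\label{X}
\end{align}
The remaining variables obey
\begin{align}
d\omega_\parallel&=-\frac{\zeta_\parallel}{j}\big(\omega_\parallel dt-\sqrt{5D}\,dW_\parallel\big)+O(|\bm z||\bm\omega_\perp|)\,dt,\label{spin}\\
d\bm z&=-\Lambda\Big(\frac1{r^2}+\frac1j\Big)\bm z\,dt+O(1+K)\,dt+O(1)\,dW.\label{z}
\end{align}
The frame is nonanticipating and has finite variation, so $W_0$, $\bm W_\perp$ and $W_\parallel$ are independent standard Wiener processes.

Setting $\xi=0$ and $\bm z=0$ gives the equations of a rigid doublet,
\begin{equation}
\begin{aligned}
d\bm X&=-\gamma\bm X\,dt+\gamma\sqrt Q\,d\bm W_\perp,\\
dY&=4|\bm X|^2dt+4f_0\sqrt D\,dW_0 .
\end{aligned}
\label{doublet}
\end{equation}
The strain makes the logarithm of the gap diffuse, and the centrifugal force of the tumbling pushes it outward. The latter effect is known for inertial pairs in steady shear \cite{SB}. For $h=\exp(-qY-p|\bm X|^2)$ the generator $\mathcal L_d$ of Eq.~(\ref{doublet}) gives
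\begin{equation}
\frac{\mathcal L_dh}{2h}=(\gamma p+\gamma^2Qp^2-2q)|\bm X|^2+(4f_0^2Dq^2-\gamma^2Qp).
\label{eigen}
\end{equation}
The second bracket vanishes at $p=p_q\equiv4f_0^2Dq^2/(\gamma^2Q)$. The first then equals
\[
\frac{2q}{\kappa_0}\Big(q+\frac{4f_0^2D}{\gamma}\,q^3-\kappa_0\Big),
\]
which is negative for $0<q<\kappa$ and zero at $q=\kappa$. This suggests Eq.~(\ref{main}), in the way familiar from the theory of moment Lyapunov exponents \cite{BS}. It is not yet a proof. Sliding is damped only logarithmically, the gyroscopic term in Eq.~(\ref{X}) is not small at large spin, and a pair may arrive with a high speed. We now prove the upper and the lower bound for the full system.

We start with the upper bound on the probability. Let $\mathcal L$ be the generator of Eq.~(\ref{model}), and let $\mathcal V(\Psi)$ be the rate of quadratic variation of a function $\Psi$, so that $\mathcal Le^\Psi=e^\Psi[\mathcal L\Psi+\mathcal V(\Psi)/2]$. Since $\sigma$ is bounded, the energy balance gives
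\begin{equation}
\mathcal LK\le C-\mathcal D,\qquad \mathcal V(K)\le CK .
\label{energy}
\end{equation}
It follows that $\mathcal Le^{2\delta K}\le C_\delta-e^{2\delta K}$ for all small $\delta>0$. Fix $0<q<\kappa$. Taking $p$ slightly above $p_q$ and $b$ slightly above one, we have
\begin{equation}
\begin{gathered}
\gamma p+b\gamma^2Qp^2<2q,\\
3c_1\equiv2\gamma^2Qp-8bf_0^2Dq^2>0 .
\end{gathered}
\label{slack}
\end{equation}
Put $S=|\bm X|^2$. Choose a smooth function $\psi(S)$ with $\psi(0)=0$ and $0\le\psi'\le p$, such that $\psi'=p$ for $S\le S_*$, $\psi'=0$ for $S\ge2S_*$, and $|\psi''|\le2p/S_*$. Define
\[
\Psi=-qY-\psi(S)+\delta K .
\]
By Young's inequality $\mathcal V(\Psi)\le b\,\mathcal V(qY+\psi)+C\delta^2K$, and the noises of $Y$ and $S$ are independent. Also $2r|\bm\Omega|^2\ge4S-C|\bm z|\sqrt K-o(1)K$. Equations (\ref{Y}), (\ref{X}) and (\ref{energy}) therefore give
\begin{align}
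e^{-\Psi}\mathcal Le^\Psi\le{}&2S(\gamma\psi'+b\gamma^2Q\psi'^2-2q)\nonumber\\
&+[8bf_0^2Dq^2-2\gamma^2Q(\psi'+S\psi'')]\nonumber\\
&+\delta\,(C-\mathcal D+C\delta K)\nonumber\\
&+C_*|\bm z|(1+\sqrt K)+o(1)(1+K).
\label{four}
\end{align}
Only the last line has constants that depend on $S_*$. The gyroscopic term, which is cubic in the velocities, has become quadratic because $\bm X$ is bounded wherever $\psi'\ne0$.

We estimate the four lines in turn. The first is nonpositive by Eq.~(\ref{slack}). The second equals $-3c_1$ for $S\le S_*$, and is otherwise bounded by a constant $C_1$ independent of $S_*$. We choose $\delta$ so small that the third is at most $c_1-\delta\mathcal D/2$. Next we choose $S_*$ so large that $\delta\mathcal D/4\ge C_1+3c_1$ for $S>S_*$, which is possible because $\mathcal D\ge cS$. Finally, Eq.~(\ref{coercive}), Young's inequality and $\Lambda\to\infty$ give a $\xi_1$ such that the fourth line is at most $c_1+\delta\mathcal D/4$ for $\xi\le\xi_1$. Thus $\mathcal Le^\Psi\le-c_1e^\Psi$ for $\xi\le\xi_1$, at all velocities.

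Let $\chi(\xi)$ be a smooth cutoff equal to one below $\xi_1/2$ and to zero above $\xi_1$, and set $H=\chi e^\Psi+e^{2\delta K}$. The cutoff adds to $\mathcal LH$ only the term $\chi'ue^\Psi$. This is bounded by $C|u|e^{\delta K+2q|u|}\le C+e^{2\delta K}/2$. Since $\delta K-2q|u|$ is bounded below, we obtain on the whole phase space
\begin{equation}
\mathcal LH\le C-cH,\qquad H\ge c\,\xi^{-q},\qquad H\ge e^{2\delta K}.
\label{lyap}
\end{equation}
The sets $H\le H_0$ are compact and stay away from contact. By the Lyapunov criterion \cite{Khas,MT}, the motion exists for all time with $\xi>0$, a steady state exists, and $\langle H\rangle\le C/c$ in every steady state. Markov's inequality gives $\Pr(\xi<\varepsilon)\le C\varepsilon^q$. Dynkin's formula at the time $t_\varepsilon$ gives $c\,\varepsilon^{-q}\le H(0)+C\langle t_\varepsilon\rangle$. As $q<\kappa$ is arbitrary, this is one half of each statement in Eq.~(\ref{main}).

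For the other half we first show that Eq.~(\ref{doublet}) describes the pair over any fixed time $T$. Let the initial energy be bounded by $K_*$ and let the initial gap tend to zero. By Eq.~(\ref{energy}), $K-Ct$ is a supermartingale, so the probability that $K$ exceeds a level $K_1$ before $T$ is at most $(K_*+CT)/K_1$. While $K\le K_1$, Eq.~(\ref{Y}) shows that the change of $\ln\xi$ is bounded in probability. Hence $\xi\to0$ and $\Lambda\to\infty$ uniformly on $[0,T]$, in probability. While $K\le K_1$ we also have, from Eqs.~(\ref{z}) and (\ref{rad}),
\[
\mathcal L|\bm z|^2\le C(K_1)-c\Lambda|\bm z|^2,\qquad
\mathcal Lu^2\le C(K_1)-u^2/G .
\]
Thus $\bm z$ and $u$ tend to zero in probability, both at $t=T$ and in $L^2(0,T)$. We apply Gronwall's inequality to Eqs.~(\ref{X}) and (\ref{spin}), substitute in Eq.~(\ref{Y}), and then let $K_1\to\infty$. The variables $\bm X$, $\omega_\parallel$ and $Y-Y(0)$ converge in probability to those of the doublet driven by the same noises, for which $\omega_\parallel$ is an independent Ornstein--Uhlenbeck process. The identity
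\[
2K=u^2+|\bm J_\perp|^2/I+r^2j|\bm z|^2/I+j\omega_\parallel^2
\]
shows that $K(T)$ converges to the doublet's energy $K_d=(I_0|\bm X|^2+j\omega_\parallel^2)/2$. All these estimates are uniform in the initial data.

We next estimate the probability that the doublet moves a long way inward. Take $q=\kappa$ and $p=p_\kappa$ in Eq.~(\ref{eigen}). Then $\mathcal L_dh=0$, and we may use $h(T)/h(0)$ as the density of a new probability measure. By Girsanov's theorem, under this measure $\bm X$ is an Ornstein--Uhlenbeck process with damping $\gamma+2\Delta$, where $\Delta=\gamma^2Qp$. The drift of $Y$ acquires the term $-16f_0^2D\kappa$. The vanishing of the two brackets in Eq.~(\ref{eigen}) gives $16f_0^2D\kappa=8\gamma^2Q/(\gamma+\Delta)$, while $\langle|\bm X|^2\rangle=\gamma^2Q/(\gamma+2\Delta)$. So $Y$ decreases with the mean speed
\[
v=4\gamma^2Q\left[\frac{2}{\gamma+\Delta}-\frac{1}{\gamma+2\Delta}\right]>0 .
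\]
Now fix $q>\kappa$ and choose $v_1<v_2<v<v_3$ with $\kappa v_3<qv_1$. Consider the event
\[
-v_3T<Y(T)-Y(0)<-v_2T,\qquad K_d(T)<K_*/2 .
\]
Fix $K_*$ much larger than the stationary mean of $K_d$ under the new measure. By the law of large numbers the event has new probability at least $1/2$ for large $T$, uniformly for $K_d(0)\le2K_*$. On the event, $h(0)/h(T)\ge\exp(-\kappa v_3T-p|\bm X(0)|^2)$. Its original probability therefore exceeds $2e^{-qv_1T}$ once $T$ is large. We fix such a $T$ and return to the true pair by the convergence just proved.

The outcome is that there is a $Y_*$ for which the set $\mathcal U=\{K\le K_*,\ Y\le Y_*\}$ has the following property. From any state in $\mathcal U$, with probability at least $e^{-qv_1T}$, the pair is again in $\mathcal U$ after the time $T$, and $Y$ has decreased by at least $v_1T$. In $\mathcal U$ the difference $Y-\ln\xi$ is bounded. Repeating the step $k=\ln(1/\varepsilon)/(v_1T)+O(1)$ times, we find
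\begin{equation}
\Pr\big(\xi(kT)<\varepsilon\big)\ge c\,\varepsilon^q
\label{dive}
\end{equation}
for every initial state in $\mathcal U$.

It remains to see that $\mathcal U$ is visited. Regard the noise as a control. If $r\ge r_0$, the full-rank forcing of $\bm w$ can steer the pair into $r<r_0$. There we use only $E_n$. Because $f>0$, Eq.~(\ref{rad}) allows us to bring $r$ to rest at any chosen gap and hold it there. The control then does no work, and $K$ decays to zero. By the support theorem \cite{SV}, from every state the pair is in the interior of $\mathcal U$ with positive probability at some integer time. Every steady state thus gives $\mathcal U$ positive weight, and Eq.~(\ref{dive}) yields $\Pr(\xi<\varepsilon)\ge c\,\varepsilon^q$.

To bound the passage time, take $H_0$ so large that $\mathcal LH\le-1$ for $H>H_0$. By compactness and continuity in the initial state, $\mathcal U$ is reached from $H\le H_0$ within a fixed time with probability at least $c$. An attempt to reach $\xi=\varepsilon$ from this set therefore lasts $O(\ln(1/\varepsilon))$ and succeeds with probability at least $c\,\varepsilon^q$. By Eq.~(\ref{lyap}), the mean of $H$ at the end of an attempt is bounded, and so is the mean time of return to $H\le H_0$. Hence $\langle t_\varepsilon\rangle\le C\varepsilon^{-q}\ln(1/\varepsilon)$. Since $q>\kappa$ is arbitrary, the proof of Eq.~(\ref{main}) is complete.

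Equation (\ref{cubic}) gives $\kappa=0.307$, $0.239$ and $0.143$ at $St=0.1$, $1$ and $10$. At large Stokes number $\kappa\simeq0.374\,St^{-1/3}$, so the divergence of $g$ approaches $1/\xi$. At $St\to0$ we obtain $\kappa_0=0.325$, which differs from the Batchelor--Green value $\kappa_{BG}=3\beta_0/(2f_0)=0.219$. The reason is that the correlation time $\tau_c$ of the flow was sent to zero before $\tau$. Such a dependence on the order of limits is a known feature of small-mass limits with position-dependent coefficients \cite{KPS,Hottovy,CFX}.

We now resolve this dependence and find $g$ at all separations. Replace $\delta(t)$ in the covariance of the forcing by $e^{-|t|/\theta}/(2\theta)$, where $\theta=\tau_c/\tau$. As in Ref.~\cite{Brunk}, $s(t)$ is a prescribed Gaussian process. For a smooth function $\phi(r)$ supported inside $(2,r_0)$, consider
\[
Z=\int^r\frac{\phi}{G}\,dr'+\phi\,(u+\theta fE_n).
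\]
The drift of $E_n$ is $-E_n/\theta+2\bm\Omega\cdot\bm e$. Combining it with Eq.~(\ref{rad}), we see that all terms linear in $u$ and $E_n$ cancel from the drift of $Z$. In a steady state the mean drift is zero for every $\phi$. This gives an exact equation for the density $P\propto r^2g$ of the distance,
\begin{multline}
\frac{d}{dr}\Big[P\,\langle u^2+\theta fuE_n\rangle_r\Big]\\
=P\,\big\langle r|\bm\Omega|^2+\theta f'uE_n+2\theta f\,\bm\Omega\cdot\bm e\big\rangle_r ,
\label{exact}
\end{multline}
where the averages are conditioned on $r$.

Let $St\to0$ at fixed $\theta$, and measure $V$ and $s$ in units of $\sqrt D$. The energy balance bounds all their moments uniformly in $D$. The only term of the generator that still contains $D$ is $\sqrt D\,\bm w\cdot\nabla_{\bm r}$. In the limit, the conditional moments in Eq.~(\ref{exact}) are therefore those of the linear system (\ref{model}) with $\bm r$ frozen. The radial part gives
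\[
\langle uE_n\rangle_r=\frac{2DfG}{\theta+G},\qquad
\langle u^2+\theta fuE_n\rangle_r=2Df^2G .
\]
Each transverse component $x=(\Omega,\omega_\perp)^T$ obeys $\dot x=-\Gamma(x-\bm1\varpi-y\,e)$. Here $\bm1=(1,1)^T$, the vector $y$ is the response of force- and torque-free spheres to strain \cite{BG1}, with $y_1=1-B$, and
\[
\Gamma=\begin{pmatrix}r^2&0\\0&j\end{pmatrix}^{-1}
\begin{pmatrix}\Lambda&\zeta_1-\Lambda\\ \zeta_1-\Lambda&\zeta-2\zeta_1+\Lambda\end{pmatrix}.
\]
Put $\Gamma_\theta=\Gamma(1+\theta\Gamma)^{-1}$. Integration over the past gives $\langle xe\rangle=3D\Gamma_\theta y/2$ and $\langle x\varpi\rangle=5D\Gamma_\theta\bm1/2$. The covariance $\langle xx^T\rangle=D\Sigma$ then follows from the $2\times2$ linear equation
\begin{equation}
\Gamma\Sigma+\Sigma\Gamma^T=\tfrac12\big(\Gamma N\Gamma_\theta^T+\Gamma_\theta N\Gamma^T\big),
\label{sigma}
\end{equation}
with $N=5\,\bm1\bm1^T+3yy^T$. Thus $\langle|\bm\Omega|^2\rangle_r=2D\Sigma_{11}$ and $\langle\bm\Omega\cdot\bm e\rangle_r=3D(\Gamma_\theta y)_1$. Equation (\ref{exact}) integrates to
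\begin{equation}
\begin{gathered}
g(r)\propto\frac{1}{r^2f^2G}\exp\int^r\! U(r')\,dr',\\
U=\frac{r\Sigma_{11}+3\theta f(\Gamma_\theta y)_1}{f^2G}+\frac{\theta f'}{f(\theta+G)} .
\end{gathered}
\label{profile}
\end{equation}
This is the shape of $g$ to leading order in $St$, from the lubrication layer to the far field. The case $\theta=0$ is the white noise. The inertial power law of Refs.~\cite{BFF,FFS,Chun} has an exponent that vanishes with $St$ and does not appear at this order.

At $\theta\to\infty$ we have $\Sigma\to0$ and $\theta\Gamma_\theta\to1$. Equation (\ref{profile}) becomes
\[
g\propto\frac{1}{r^3(1-A)}\exp\int^r\frac{3(1-B)}{r'(1-A)}\,dr',
\]
which is the Batchelor--Green distribution \cite{BG2}. Near contact the sliding variance is $O(1/\Lambda)$, and $\bm\Omega$ relaxes at the rate $\gamma$ towards $\bm\varpi_\perp+\beta_0\bm e$. Therefore
\[
2\Sigma_{11}\to\frac{(5+3\beta_0^2)\gamma}{1+\gamma\theta},\qquad
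(\Gamma_\theta y)_1\to\frac{\beta_0\gamma}{1+\gamma\theta}.
\]
With $G\simeq2\xi$ this gives
\begin{equation}
g=\xi^{\kappa_\theta-1+o(1)},\qquad
\kappa_\theta=\frac{\kappa_0+\gamma\theta\,\kappa_{BG}}{1+\gamma\theta}.
\label{cross}
\end{equation}
Here the limit $St\to0$ is taken before $\xi\to0$. At $\theta=0$ the result agrees with Eq.~(\ref{cubic}), where the limits are taken in the opposite order.

In the far field $G\simeq1-3/(2r)$, $\Gamma_{11}\simeq1+3/(4r)$ and $f\simeq r+3/2$. The functions $A$ and $B$ and the coupling to the spin give relative corrections $O(r^{-3})$. With $\Sigma_{11}\simeq4\Gamma_{11}/(1+\theta\Gamma_{11})$ we find
\[
U=\frac4r-\frac{3(2\theta^2+5\theta+4)}{4(1+\theta)^2r^2}+O(r^{-3}).
\]
The prefactor in Eq.~(\ref{profile}) is $r^{-4}[1-3/(2r)+\dots]$. Normalizing $g$ to one at large distances and restoring the units,
\begin{equation}
g=1+\frac{3(2+\theta)}{4(1+\theta)^2}\,\frac ar+O\Big(\frac{a^2}{r^2}\Big).
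\label{tail}
\end{equation}
Inertia thus replaces the $r^{-6}$ tail of inertialess spheres by a positive tail of much longer range. Its amplitude is $3/2$ for $\tau\gg\tau_c$ and $3\tau/(4\tau_c)$ for $\tau\ll\tau_c$.

The origin of the tail is clearest in the latter case. The inertial correction to $\bm w$ is then the relative mobility applied to $-(\dot s+s^2)\bm r$. Without interactions the part containing $\dot s$ is solenoidal and can be dropped. With interactions its divergence is $3\,\bm n\cdot\dot s\bm n/(4r)$. This part is absent from the effective equation of Ref.~\cite{Fouxon} and from the far-field velocity used in Ref.~\cite{Bragg}. The latter work finds at order $St$ a nonpositive $a/r$ term set by third moments of the gradient, which vanish in our Gaussian model. In real turbulence both terms should be present, and we make no claim about the sign of their sum.

We have shown that, with the complete Stokes interaction, the pair correlation of inertial spheres in the Kraichnan flow diverges at contact for every Stokes number, and we have found the exponent exactly. The same exponent governs the time to reach a small gap. It therefore fixes how the encounter rate depends on the gap at which roughness or the breakdown of the continuum \cite{SK} allows contact. Equation (\ref{main}) is asymptotic and does not determine prefactors or logarithmic corrections. Since $Y\simeq\ln\xi+2u$, it can be expected to set in only when $\ln(1/\varepsilon)$ exceeds the typical impact speeds in units of $a/\tau$, and slings \cite{FFS} can make these large. At moderate gaps and small $St$ one should use Eq.~(\ref{profile}). Neither result explains the very large $r^{-6}$ correlations measured in Ref.~\cite{Bragg}. The exponent for flows in which $St$ and $\lambda\tau_c$ are both of order one remains open.

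\end{document}
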